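\documentclass[11pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}

\title{Crux, flows and subdivisions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The crux size of a graph is the least order of a subgraph that keeps a fixed fraction of its average degree. Im, Kim, Kim and Liu proved that a graph with average degree $d$ and crux size $c$ contains a subdivision of a clique of order $\Omega(t/(\log\log t)^6)$, where $t=\min\{d,\sqrt{c/\log c}\}$. Yang and Yang removed the iterated logarithm when the fraction is small enough. Both proofs treat several ranges of density separately.

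We give a short proof that handles all ranges at once and quotes only the max-flow min-cut theorem. It works for every fraction less than $1$ and gives the stronger bound $\Omega(\min\{d,\sqrt{c/\log(e+c/d)}\})$. As corollaries, we recover
\begin{itemize}
\item the $\Omega(\sqrt d)$ bound of Bollob\'as and Thomason and of Koml\'os and Szemer\'edi;
\item and the theorem of Im, Kim, Kim and Liu that this bound is tight only if $c=O(d)$.
\end{itemize}
\end{abstract}

\section{Introduction}

A \emph{$K_s$-subdivision} consists of $s$ \emph{core} vertices together with $\binom s2$ internally vertex-disjoint paths, one joining each pair of core vertices and avoiding the others. Such subgraphs have been studied since Kuratowski's characterisation of planarity, and a basic extremal problem is to find out how many edges force them.

Mader~\cite{Mader1967} proved in 1967 that a sufficiently large average degree, depending only on $s$, forces a $K_s$-subdivision. The correct order of magnitude was found by Bollob\'as and Thomason~\cite{BT} and, independently, by Koml\'os and Szemer\'edi~\cite{KS2}: average degree $d$ gives $s=\Omega(\sqrt d)$. Jung~\cite{Jung} had noted that $K_{d,d}$ allows nothing better, since it has too few vertices to accommodate the paths. When there is more room, one can do better. For instance, Liu and Montgomery~\cite{LM} proved Mader's conjecture~\cite{Mader1999} that $s=\Omega(d)$ is possible in $C_4$-free graphs.

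\subsection{Crux and subdivisions}

The room available in a graph is measured by the following parameter, which was proposed in~\cite{LM} and named by Haslegrave, Hu, Kim, Liu, Luan and Wang~\cite{HHKLLW}. Here $d(G)$ denotes the average degree of $G$ and $|G|$ its number of vertices.

\begin{defn}[Crux]
For $0<\alpha<1$, the \emph{$\alpha$-crux size} of a graph $G$ is
\[
c_\alpha(G)=\min\{|H| : H\subseteq G,\ d(H)\ge\alpha\, d(G)\}.
\]
We abbreviate $c_{1/100}(G)$ to $c(G)$.
\end{defn}

Liu and Montgomery~\cite{LM} suggested that every graph $G$ has a $K_{\Omega(t_0)}$-subdivision, where
\[
t_0=\min\Big\{d(G),\sqrt{\frac{c(G)}{\log c(G)}}\Big\},
\]
and they used blow-ups of random regular graphs to show that the logarithm is needed. The main theorem of Im, Kim, Kim and Liu~\cite{IKKL} provides a subdivision of a clique of order $\Omega(t_0/(\log\log t_0)^6)$. Yang and Yang~\cite{YY} then proved the conjectured bound with $c_\alpha(G)$ in place of $c(G)$, for $\alpha\le 1/90000$. Note that $c_\alpha(G)$ is non-decreasing in $\alpha$, so a larger $\alpha$ gives a stronger statement.

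We give a short proof of the following theorem. All logarithms are natural.

\begin{theorem}\label{thm:main}
For every $0<\alpha<1$ there is $\beta>0$ such that every graph $G$ with $d(G)=d>0$ and $c_\alpha(G)=c$ contains a $K_{\lfloor\beta t\rfloor}$-subdivision, where
\[
t=\min\Big\{d,\sqrt{\frac{c}{\log(e+c/d)}}\Big\}.
\]
\end{theorem}

Since $c\ge2$, we have $\log(e+c/d)\le 3\log c$ whenever $d\ge1$. For $\alpha=1/100$ this gives $t\ge t_0/2$. Hence Theorem~\ref{thm:main} contains the main theorem of~\cite{IKKL}, without the factor $(\log\log t_0)^6$, and also that of~\cite{YY}.

The proof in~\cite{IKKL} passes through three nested sublinear expanders and rests on four embedding lemmas, one for each range of the parameters. Three of these build tree-like structures called units and webs, and the fourth relies on the sparse case of~\cite{LM}. The proof in~\cite{YY} also uses four embedding lemmas, one of them quoted from~\cite{IKKL}, and combines webs with a lemma on connecting through random vertex sets. We use one expander, and need no units, webs or case distinction. In their place we construct one weight function on the vertices. The subdivision is then found inside any maximal family of disjoint paths of small weight between the centres of some stars.

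\begin{rmk}
Several ingredients have well-known sources. Sublinear expanders are due to Koml\'os and Szemer\'edi~\cite{KS1,KS2}, and the version that tolerates edge deletions is due to Haslegrave, Kim and Liu~\cite{HKL}. Our extraction of an expander follows Mader's argument for highly connected subgraphs~\cite{Mader1972}. Tuning an expander to the crux size goes back to~\cite{IKKL}, and Wang and Yang~\cite{WY} recently did this for every $\alpha<1$ to find dense minors. Discarding a maximal non-expanding set, as in Section~\ref{sec:ball}, is a standard device; see~\cite{Kri}. The weight function is inspired by two known principles: isoperimetric inequalities yield flows of small energy (see Benjamini and Kozma~\cite{BK}), and the squared congestion of a flow controls how often its paths meet (see Biswal, Lee and Rao~\cite{BLR}). Flows were also used to build subdivisions, in a different setting, by Liu and Luo~\cite{LL}.
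\end{rmk}

\subsection{The square-root bound and its extremal graphs}

Having $c/d$ inside the logarithm makes Theorem~\ref{thm:main} sharp for dense graphs too. It therefore implies the theorem of~\cite{BT,KS2}, as well as the characterisation of its extremal graphs that is proved separately in~\cite{IKKL}.

\begin{cor}
Let $G$ be a graph with average degree $d$, where $d\to\infty$. Then $G$ contains a $K_{\Omega(\sqrt d)}$-subdivision. If its largest clique subdivision has $O(\sqrt d)$ core vertices, then $c(G)=O(d)$.
\end{cor}

\begin{proof}
Let $x=c(G)/d$, so that $x\ge1/100$. In Theorem~\ref{thm:main} with $\alpha=1/100$ we have $t^2/d=\min\{d,x/\log(e+x)\}$. Both claims follow, as $x/\log(e+x)$ is increasing and unbounded.
\end{proof}

\noindent\textbf{Organisation.} Section~\ref{sec:exp} sets up the expanders. In Section~\ref{sec:main} we state the two main lemmas and deduce Theorem~\ref{thm:main}. The lemmas are proved in Sections~\ref{sec:ball} and~\ref{sec:walks}. Section~\ref{sec:conc} contains a remark on $C_4$-free graphs.

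\section{Sublinear expanders}\label{sec:exp}

For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ that have a neighbour in $X$. For disjoint sets $X$ and $Y$, let $e(X,Y)$ be the number of edges between them. Given $0<\eps\le1/4$ and a positive integer $m$, define
\[
\rho(x)=\eps\cdot\min\big\{1,(m/x)^{1/4}\big\}\qquad\text{and}\qquad g(x)=x\rho(x)
\]
for $x>0$, and let $g(0)=0$. Then $\rho$ is non-increasing and $g$ is increasing.

\begin{defn}
Let $d>0$. A graph $H$ is an \emph{$(\eps,m,d)$-expander} if $|H|\ge2m$ and, for all sets $A,B$ with $A\cup B=V(H)$,
\begin{equation}\label{eq:exp}
|A\cap B|+\frac2d\,e(A\setminus B,B\setminus A)\ge g\big(\min\{|A|,|B|\}\big).
\end{equation}
\end{defn}

The next lemma is the only place where the definition of the crux is used.

\begin{lemma}\label{lem:exist}
Let $0<\alpha<1$ and $\eps=(1-\alpha)/4$. If $d(G)=d>0$ and $c_\alpha(G)\ge2m$, then $G$ contains an $(\eps,m,d)$-expander.
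\end{lemma}

\begin{proof}
Let $H$ be a smallest induced subgraph of $G$, with at least one vertex, such that
\[
2e(H)\ge d\big(|H|-4g(|H|)\big).
\]
It exists, as $G$ satisfies this inequality. Since $d(H)\ge(1-4\eps)d=\alpha d$, its order $n$ is at least $c_\alpha(G)\ge2m$.

Let $A\cup B=V(H)$, where $a=|A|\le b=|B|$. If $b=n$, then $|A\cap B|=a\ge g(a)$. Otherwise $0<a\le b<n$, and the minimality of $H$ gives
\[
n-4g(n)\le\frac2d\,e(H)\le a-4g(a)+b-4g(b)+\frac2d\,e(A\setminus B,B\setminus A).
\]
As $|A\cap B|=a+b-n$, the left side of~\eqref{eq:exp} is at least $4(g(a)+g(b)-g(n))$. We have $b\ge n/2\ge m$, so $g'(x)=\frac34\rho(x)\le\frac34\rho(a)$ for all $x>b$. Together with $n-b\le a$, this yields $g(n)-g(b)\le\frac34g(a)$, and~\eqref{eq:exp} follows.
\end{proof}

In all remaining lemmas, $H$ is an $(\eps,m,d)$-expander with vertex set $V$, and
\[
n=|V|,\qquad \sigma=\rho(n),\qquad \Lambda=\log(e+m/d).
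\]
Thus $\sigma\le1/4$, $\Lambda\ge1$ and
\begin{equation}\label{eq:scale}
\sigma^4n=\eps^4m.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $A\subseteq V$ with $|A|\le n/2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $|N(A)|\ge\sigma|A|$.
\item If $A\ne\varnothing$, $W\subseteq A$ and $|W|\le g(|A|)/2$, then $e(A\setminus W,V\setminus A)\ge g(|A|)d/4$. In particular, some vertex of $A\setminus W$ has at least $\rho(|A|)d/4$ neighbours outside $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply~\eqref{eq:exp} to $A\cup N(A)$ and $V\setminus A$. For (ii), apply it to $A$ and $(V\setminus A)\cup W$. All four sets have size at least $|A|$.
\end{proof}

\section{The main steps}\label{sec:main}

We shall take more candidates for core vertices than we need, and join pairs of them greedily. The first lemma says that a large part of $H$ keeps a small diameter when the used vertices are deleted.

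\begin{lemma}\label{lem:ball}
For every $W\subseteq V$ with $|W|\le\sigma n/12$, there is a set $Z\subseteq V\setminus W$ with $|Z|\ge n/3$ such that any two vertices of $Z$ are joined in $H-W$ by a path with at most $20\Lambda/\sigma^2$ vertices.
\end{lemma}

The danger is that earlier paths cut the candidates off from $Z$. To control this, we fix in advance a walk from the neighbours of the candidates to every vertex of $H$. The weight of a vertex will bound the proportion of these walks that are lost when it is used.

\begin{lemma}\label{lem:walks}
Let $T\subseteq V$ have size $k$, where $1\le k\le m$. There are a function $w\colon V\to(0,\infty)$ and, for each $z\in V$, a walk $P_z$ from a vertex of $T$ to $z$, such that the following hold.
\begin{enumerate}[label=\textup{\textbf{A\arabic*}}]
\item\label{A1} Each vertex of $T$ is the start of at most $2n/k$ of the walks, and each $v\in V$ lies on at most $n\cdot w(v)$ of them.
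\item\label{A2} $\sum_{v\in V}w(v)^2\le10^3/(\eps^2k)$.
\item\label{A3} Every vertex has weight at least $4/(\sigma n)$, and at most $\sigma n/25$ vertices have weight greater than $300/(\sigma^2n)$.
\end{enumerate}
\end{lemma}

For a set, path or walk $S$, we write $w(S)$ for the total weight of its vertex set. Each path of the subdivision will run along one walk into $Z$, follow a short path to another vertex of $Z$, and return along a second walk. For fixed $\eps$, a typical walk has weight $O(1/k)$, by \ref{A1} and~\ref{A2}. By~\ref{A3}, the short path can be chosen with weight $O(\Lambda/(\sigma^4n))$, which is $O(\Lambda/m)$ by~\eqref{eq:scale}. Neither bound depends on $n$, and this is why one argument covers all densities.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps=(1-\alpha)/4$ and $m=\lfloor c/2\rfloor\ge c/3$. By Lemma~\ref{lem:exist}, $G$ contains an $(\eps,m,d)$-expander $H$. We may assume that $s=\lfloor\beta t\rfloor\ge1$. Put
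\[
b=12s,\qquad D=\lceil10^6/\eps^2\rceil\, b,\qquad k=bD,\qquad \mu=\frac1{100b^2}.
\]
We have $s\le\beta d$ and $s^2\le3\beta^2m/\Lambda$. So, if $\beta$ is small enough in terms of $\eps$,
\begin{equation}\label{eq:par}
D\le\eps d/4,\qquad k\le\eps m/4\qquad\text{and}\qquad 6000\Lambda/(\eps^4m)\le\mu.
\end{equation}

First choose $b$ vertex-disjoint stars in $H$, each with $D$ leaves, one after another. At each step the earlier stars cover at most $2k\le g(m)/2$ vertices, so Lemma~\ref{lem:basic}(ii), applied to an $m$-set containing them, provides the next star. Let $C$ be the set of the $b$ centres and $T$ the set of the $k$ leaves. Apply Lemma~\ref{lem:walks} to $T$. By \ref{A1} and~\ref{A2},
\begin{equation}\label{eq:avg}
\frac1n\sum_{z\in V}w(P_z)\le\sum_{v\in V}w(v)^2\le\frac{\mu}{10}.
\end{equation}

Let $\cF$ be a maximal family of paths in $H$ that join distinct pairs of centres, and whose interiors are pairwise disjoint, avoid $C$, and have weight at most $3\mu$ each. We show that some $s$ centres are pairwise joined by paths of $\cF$, which proves the theorem.

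Let $U$ consist of $C$ and the interiors of the paths in $\cF$. By the Cauchy--Schwarz inequality and~\eqref{eq:avg}, $w(C)\le\sqrt{b\mu/10}\le1/100$. Hence
\[
w(U)\le\frac1{100}+3\mu\binom b2\le\frac1{40},
\]
and so $|U|\le\sigma n/160$ by~\ref{A3}. Let $W$ consist of $U$ and all vertices of weight greater than $300/(\sigma^2n)$. Then $|W|\le\sigma n/160+\sigma n/25\le\sigma n/12$. Let $Z$ be the set given by Lemma~\ref{lem:ball}.

Call a walk $P_z$ \emph{good} if $z\in Z$, $w(P_z)\le\mu$ and $P_z$ avoids $U$. At most $n/10$ walks have weight greater than $\mu$, by~\eqref{eq:avg}, and at most $n\cdot w(U)\le n/40$ walks meet $U$, by~\ref{A1}. So at least $n/3-n/10-n/40>n/6$ walks are good. By~\ref{A1}, at most $2nD/k=2n/b$ walks start in any one star. Therefore at least $b/12=s$ stars have a leaf at which a good walk starts.

Let $u$ and $u'$ be the centres of two such stars, with good walks $P_z$ and $P_{z'}$. Lemma~\ref{lem:ball} gives a path $M$ from $z$ to $z'$ in $H-W$ with
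\[
w(M)\le\frac{20\Lambda}{\sigma^2}\cdot\frac{300}{\sigma^2n}=\frac{6000\Lambda}{\eps^4m}\le\mu,
\]
where we used \eqref{eq:scale} and~\eqref{eq:par}. The union of $P_z$, $M$ and $P_{z'}$ is connected, avoids $U$, has weight at most $3\mu$, and contains a neighbour of each of $u$ and $u'$. It thus contains the interior of a path from $u$ to $u'$. As this path cannot be added to $\cF$, the centres $u$ and $u'$ are already joined by a path of $\cF$.
\end{proof}

\section{A large set of small diameter}\label{sec:ball}

In this section we discard the part of $H-W$ that expands badly, and grow a ball from a vertex of large degree in what remains.

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
Let $X\subseteq V\setminus W$ be a largest set, possibly empty, such that
\[
|X|\le n/2\qquad\text{and}\qquad|N(X)\setminus W|\le\sigma|X|/2.
\]
By Lemma~\ref{lem:basic}(i), $\sigma|X|\le|W|+\sigma|X|/2$. Hence $|X|\le2|W|/\sigma\le n/6$, and the set $W'=W\cup N(X)$ has size at most $2|W|\le\sigma n/6$. Let $H'=H-W-X$.

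Choose a set $A\supseteq X\cup W'$ of size $\lfloor n/2\rfloor\ge n/3$. As $g(|A|)\ge\sigma n/3\ge2|W'|$, Lemma~\ref{lem:basic}(ii) gives a vertex $v\in A\setminus W'$ with at least $\sigma d/4$ neighbours outside $A$. No vertex of $X$ has a neighbour outside $A$. So $v$ lies in $H'$ and has degree at least $\sigma d/4$ there.

Let $Y_i$ be the ball of radius $i$ around $v$ in $H'$. If $|Y_i|\le n/3$, then $|X\cup Y_i|\le n/2$, and the choice of $X$ gives
\[
\frac\sigma2\big(|X|+|Y_i|\big)<|N(X\cup Y_i)\setminus W|\le\frac\sigma2|X|+|Y_{i+1}\setminus Y_i|.
\]
Thus $|Y_{i+1}|\ge(1+\sigma/2)|Y_i|\ge e^{\sigma/3}|Y_i|$. Let $r$ be least with $|Y_r|>n/3$. If $r\ge2$, then $n/3\ge|Y_{r-1}|\ge e^{(r-2)\sigma/3}\sigma d/4$, so $e^{(r-2)\sigma/3}\le m/(\sigma^5d)$ by~\eqref{eq:scale}. Using $5\log(1/\sigma)\le2/\sigma$ and $\sigma\le1/4$, we obtain
\[
r\le2+\frac3\sigma\Big(\Lambda+\frac2\sigma\Big)\le\frac{7\Lambda}{\sigma^2},
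\]
and this bound also holds if $r<2$. Take $Z=Y_r$. Any two of its vertices are joined in $H'$ by a path with at most $2r+1\le20\Lambda/\sigma^2$ vertices.
\end{proof}

\section{Building walks and weights}\label{sec:walks}

We spread out from $T$ by repeatedly doubling the set of vertices reached. Each step uses the max-flow min-cut theorem~\cite{FF} in the following form. Suppose that the arcs and inner vertices of a network have capacities in $\mathbb N\cup\{\infty\}$, and let $y\in\mathbb N$. If every set of arcs and inner vertices meeting all source--sink paths has total capacity at least $y$, then there are $y$ source--sink paths that together respect the capacities.

\begin{lemma}\label{lem:double}
Let $\varnothing\ne X\subsetneq V$. There are a set $X'\supseteq X$ of size $\min\{2|X|,n\}$ and, for each $z\in X'\setminus X$, a path $Q_z$ in $H[X']$ from a vertex of $X$ to $z$, such that these paths have distinct first vertices and no vertex lies on more than $2/\rho(|X'|)$ of them.
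\end{lemma}

\begin{proof}
Let $y=\min\{|X|,n-|X|\}$ and $q=\lceil1/\rho(|X|+y)\rceil$. Give each vertex of $H$ capacity $q$, and replace each edge by two opposite arcs of infinite capacity. Add arcs of capacity $1$ from a source to each vertex of $X$, and from each vertex of $V\setminus X$ to a sink.

Suppose that some $j$ unit arcs and a set $S\subseteq V$ meet all source--sink paths, where $j+q|S|<y$. Put $x=y-j>q|S|$. Then there are sets $Y\subseteq X$ and $Y'\subseteq V\setminus X$, both of size $x$, such that every path from $Y$ to $Y'$ meets $S$. Let $R$ be the set of vertices reachable from $Y\setminus S$ in $H-S$. Applying~\eqref{eq:exp} to $R\cup S\supseteq Y$ and $V\setminus R\supseteq Y'$ gives $|S|\ge g(x)\ge x/q$, a contradiction.

Hence there are $y$ paths in $H$, with distinct first vertices in $X$ and distinct last vertices outside $X$, that use each vertex at most $q$ times. Choose them with minimum total length, and let $X'$ consist of $X$ and their last vertices. If a path contained a vertex outside $X'$, we could shorten it by stopping there. So all the paths lie in $H[X']$. Finally, $q\le2/\rho(|X'|)$.
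\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:walks}]
Apply Lemma~\ref{lem:double} repeatedly to obtain sets $T=X_0\subsetneq X_1\subsetneq\dots\subsetneq X_r=V$ and a path $Q_z$ for each $z\notin T$. For $z\in T$, let $Q_z$ consist of $z$ alone. The \emph{level} of $z$, and of $Q_z$, is the least $j$ with $z\in X_j$. The sizes $n_j=|X_j|$ satisfy
\[
2^{j-1}k<n_j\le2^jk,
\]
with equality on the right for $j<r$. The paths of level $j$ lie in $X_j$ and use each vertex at most $2/\rho(n_j)$ times.

Define the walks by induction on the level. For $z\in T$, let $P_z=Q_z$. Otherwise, let $P_z$ be $P_x$ followed by $Q_z$, where $x$ is the first vertex of $Q_z$. Writing $\mathbf 1_X$ for the indicator function of $X$, set
\[
w=\sum_{j=0}^r\frac{4}{g(n_j)}\,\mathbf 1_{X_j}.
\]

Each walk is extended at most once at each later level. So a path $Q_z$ of level $j$ is one of the pieces of at most $2^{r-j}\le2n/n_j$ walks. Taking $j=0$ gives the first part of~\ref{A1}. The second part follows too, as the number of walks through $v$ is at most
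\[
\sum_{j\,:\,v\in X_j}\frac2{\rho(n_j)}\cdot\frac{2n}{n_j}=n\cdot w(v).
\]

Since $k\le\min\{m,n_j\}$, we have $g(n_j)\ge\eps k^{1/4}n_j^{3/4}$. The triangle inequality in $\ell^2(V)$ now gives
\[
\|w\|_2\le\sum_{j=0}^r\frac{4\sqrt{n_j}}{g(n_j)}\le\frac4{\eps\sqrt k}\sum_{j\ge0}2^{(1-j)/4}\le\frac{30}{\eps\sqrt k},
\]
which proves~\ref{A2}.

For~\ref{A3}, the term $j=r$ shows that $w(v)\ge4/(\sigma n)$ for every $v$. If $v$ has level $j$, then
\[
w(v)\le\frac4\sigma\sum_{i=j}^r\frac1{n_i}\le\frac4\sigma\Big(\frac2{n_j}+\frac1n\Big)\le\frac{12}{\sigma n_j}.
\]
So a vertex of weight greater than $300/(\sigma^2n)$ lies in some $X_j$ with $n_j<\sigma n/25$. As the sets $X_j$ are nested, there are at most $\sigma n/25$ such vertices.
\end{proof}

\section{Concluding remark}\label{sec:conc}

The logarithm in Theorem~\ref{thm:main} comes only from the radius of the ball in Lemma~\ref{lem:ball}. It disappears if the ball starts out large enough, and in this way the argument also proves Mader's conjecture on $C_4$-free graphs, first settled in~\cite{LM}.

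Let $G$ be $C_4$-free with large average degree $d$, and let $\alpha=1/100$. A $C_4$-free graph on $x$ vertices has average degree at most $2\sqrt x$, so $c(G)\ge(d/200)^2$ and Lemma~\ref{lem:exist} applies with $m=\lfloor d^2/10^5\rfloor$. In the proof of Lemma~\ref{lem:ball}, Lemma~\ref{lem:basic}(ii) gives at least $\sigma dn/12$ edges between $A\setminus W'$ and $V\setminus A$, all of them in $H'$. So $H'$ has a bipartite subgraph of minimum degree at least $\sigma d/12$. Choose $v$ in this subgraph. As there is no $C_4$, we have $|Y_2|\ge(\sigma d/12)^2\ge\sigma^6n$ by~\eqref{eq:scale}, and hence
\[
r\le3+\frac{18}\sigma\log\frac1\sigma\le\frac7{\sigma^2}.
\]
Thus Lemma~\ref{lem:ball} holds with $1$ in place of $\Lambda$. After the same replacement, \eqref{eq:par} holds for $s=\lfloor\beta d\rfloor$ with a small absolute constant $\beta$, and the proof of Theorem~\ref{thm:main} yields a $K_{\lfloor\beta d\rfloor}$-subdivision.

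\end{document}
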